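\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\bbR{\mathbb R}
\newcommand\bbN{\mathbb N}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\tp[1]{^{\otimes #1}}
\newcommand\ptp[1]{^{\hat\otimes #1}}
\newcommand\itp[1]{^{\check\otimes #1}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[The method of moments in Banach spaces]
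{The method of moments and the moment problem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B11; 60B10, 44A60, 46B22, 46G25}

\begin{abstract}
We determine the separable Banach spaces in which convergence of all
projective moments implies convergence in distribution, for limits
satisfying a Carleman condition. They are the spaces with a separating
polynomial. This answers a question of Janson and Kaijser. In particular,
the method of moments is valid in $L^p$ if and only if $p$ is an even
integer.

Among spaces with the approximation property, the same condition is
necessary and sufficient for the Riesz--Haviland theorem, for Hamburger's
theorem under Carleman's condition, and for compactness of a single moment
to imply tightness.

We also show that the moment problem for bounded random variables and
injective moments characterizes the Radon--Nikod\'ym property, and we
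describe convergence of projective moments in $C(K)$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Let $B$ be a real separable Banach space. We say that a $B$-valued random
variable $X$ \emph{has all moments} if $\E\norm X^k<\infty$ for every $k$.
Following Janson and Kaijser \cite{JK}, we then have the \emph{projective
moments} $\E X\ptp k\in B\ptp k$ and the \emph{injective moments}
$\E X\itp k\in B\itp k$. These are the expectations of $X\tp k$ in the
projective and the injective tensor power of $B$. The canonical map
$\iota:B\ptp k\to B\itp k$ takes the former to the latter.

For real random variables there are three basic results on moments. The
moments of $\xi$ determine its distribution under the \emph{Carleman
condition}
\begin{equation}\label{carleman}
 \sum_{k=1}^\infty\bigl(\E \xi^{2k}\bigr)^{-1/2k}=\infty .
\end{equation}
Convergence of moments to those of such a $\xi$ implies convergence in
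distribution. Finally, every sequence with the obvious positivity property
is a sequence of moments. The first result extends to all separable Banach
spaces \cite[Theorem 17.3]{JK}. In this paper we find the spaces to which
the other two extend.

Consider first convergence. Convergence of the injective moments is not
sufficient in any space of infinite dimension \cite[Theorem 18.3]{JK}.
Convergence of the projective moments is sufficient in Hilbert space, and
in $L^p$ when $p$ is an even integer and $\norm X^{p/2}$ satisfies
\eqref{carleman}, but not in $c_0$ \cite[18.5--18.7]{JK}. Janson and Kaijser
ask whether it is sufficient in any other spaces, and for which spaces it
is sufficient when the limit is $0$ \cite[Remark 18.7]{JK}.

The answer involves a notion from approximation theory, due to Kurzweil
\cite{Kurzweil}. A \emph{polynomial} on $B$ is a function
\begin{equation}\label{poly}
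 P(x)=\sum_{k=0}^n\alpha_k(x,\dots,x),
\end{equation}
where $\alpha_k$ is a bounded $k$-linear form. It is \emph{separating} if
$P(0)=0$ and $\inf_{\norm x=1}|P(x)|>0$. It is of \emph{finite type} if it
is an ordinary polynomial in finitely many elements of $B^*$.

A \emph{projective sequence} is a sequence $m=(m_k)_{k\ge0}$ of symmetric
tensors $m_k\in B\ptp k$ with $m_0=1$. It acts on the polynomial
\eqref{poly} by
\[
 L_m(P):=\sum_{k=0}^n\ip{\alpha_k,m_k},
\]
so that $L_m(P)=\E P(X)$ if $m_k=\E X\ptp k$ for all $k$. We say that $X$
satisfies the \emph{weak Carleman condition} if $x^*(X)$ satisfies
\eqref{carleman} for every $x^*\in B^*$.

\begin{theorem}\label{Tmain}
For a separable Banach space $B$, the following are equivalent.
\begin{enumerate}
\item $B$ has a separating polynomial.
\item If $X$ and $X_n$ have all moments, $X$ satisfies the weak Carleman
condition, and $\E X_n\ptp k\to\E X\ptp k$ weakly for every $k$, then
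$X_n\dto X$.
\item If $X_n$ have all moments and $\E X_n\ptp k\to0$ in norm for every
$k\ge1$, then $X_n\pto0$.
\item If $m$ is a projective sequence with $L_m(P)\ge0$ for every
polynomial $P\ge0$, then there is an $X$ having all moments such that
$\E X\itp k=\iota m_k$ for every $k$.
\end{enumerate}
If these conditions fail, then for every $X$ having all moments there are
$X_n$ such that $\E X_n\ptp k\to\E X\ptp k$ in norm for every $k$, while
$\norm{X_n}\to\infty$ a.s.
\end{theorem}

Thus, in a given space, the method of moments works either for every limit
satisfying the weak Carleman condition or for no limit at all.

\begin{corollary}\label{CLp}
Let $1\le p<\infty$, and let $B$ be $\ell^p$, $L^p[0,1]$, a Sobolev space
$W^{r,p}(\bbR^n)$ with $r\in\bbN$, or the Schatten class $\mathcal S_p$.
Then the conditions in Theorem \ref{Tmain} hold if and only if $p$ is an
even integer.
\end{corollary}

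The positive half is stronger than the result of \cite{JK} already in
$L^p$. For $p\ge6$, the Carleman condition on $\norm X^{p/2}$ excludes every
non-constant Gaussian limit, whereas the weak Carleman condition admits them
all.

Janson and Kaijser also prove that a family of random variables in a
Hilbert space is tight if its projective second moments form a relatively
compact set \cite[Theorem 18.13]{JK}; compare Prokhorov \cite{Prokhorov}.
They ask for similar results in other spaces. We have the following.

\begin{theorem}\label{Ttight}
Let $B$ be a separable Banach space with the approximation property, and let
$d\ge2$ be even. The following are equivalent.
\begin{enumerate}
\item There is a $d$-homogeneous polynomial $P$ on $B$ with
$P(x)\ge\norm x^d$.
\item A family $(X_a)$ with each $\E\norm{X_a}^d<\infty$ is tight whenever
$\{\E X_a\ptp d\}$ is relatively weakly compact in $B\ptp d$.
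\item Such a family is tight whenever $\{\E X_a\ptp d\}$ is relatively norm
compact.
\end{enumerate}
\end{theorem}

We turn to existence. In infinite dimensions the moment problem has mainly
been studied on duals of nuclear spaces \cite{BY,BK}, or under trace
conditions between Hilbertian seminorms \cite{IKKM}. The role of these
assumptions is discussed, with open questions, in \cite[Section 3]{IK}. With
the approximation property, both classical existence theorems carry over to
the spaces of Theorem \ref{Tmain}, and to no others.

\begin{theorem}\label{Texist}
Let $B$ be a separable Banach space with the approximation property. The
following are equivalent.
\begin{enumerate}
\item $B$ has a separating polynomial.
\item \textup{(Riesz--Haviland)} Let $F\subseteq B$ be closed, and let $m$ be
a projective sequence with $L_m(P)\ge0$ for every polynomial $P$ that is
non-negative on $F$. Then $m$ is the sequence of projective moments of an
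$F$-valued random variable.
\item \textup{(Hamburger--Carleman)} Let $m$ be a projective sequence with
$L_m(f^2)\ge0$ for every $f$ of finite type, and with
$\sum_k L_m((x^*)^{2k})^{-1/2k}=\infty$ for every $x^*\in B^*$. Then $m$ is
the sequence of projective moments of a $B$-valued random variable.
\end{enumerate}
\end{theorem}

The set $F$ only has to be norm closed; it may for example be the unit
sphere. When there is no separating polynomial, we construct counterexamples
in which $\norm{m_k}^{1/k}$ grows as slowly as we wish (Theorem
\ref{Tslow}). If $\norm{m_k}^{1/k}$ is bounded, another property of $B$
takes over. Define an \emph{injective sequence} as above, but with
$m_k\in B\itp k$. Then $L_m$ is still defined on the polynomials of finite
type.

\begin{theorem}\label{TRNP}
For a separable Banach space $B$, the following are equivalent.
\begin{enumerate}
\item $B$ has the Radon--Nikod\'ym property.
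\item Let $m$ be an injective sequence with $\norm{m_k}\le1$ for all $k$ and
$L_m(f^2)\ge0$ for every $f$ of finite type. Then $m$ is the sequence of
injective moments of a random variable in the unit ball of $B$.
\end{enumerate}
\end{theorem}

The space $C[0,1]$, which is central in the applications discussed in
\cite{JK}, has no separating polynomial. There, convergence of the
projective moments reduces to a much simpler condition. The following is a
counterpart for limits of \cite[Theorem 1.3]{JK}, which concerns equality of
moments.

\begin{theorem}\label{TCK}
Let $K$ be a compact metric space. Let $X$ and $X_n$ be $C(K)$-valued with
all moments, and suppose that $X$ satisfies the weak Carleman condition and
that $\sup_n\E\norm{X_n}^k<\infty$ for every $k$. Then
$\E X_n\ptp k\to\E X\ptp k$ in norm for every $k$ if and only if, for every
$k$,
\begin{equation}\label{unif}
 \E\bigl(X_n(t_1)\dotsm X_n(t_k)\bigr)\to\E\bigl(X(t_1)\dotsm X(t_k)\bigr)
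 \quad\text{uniformly on }K^k.
\end{equation}
\end{theorem}

Sections \ref{Snot} and \ref{Ssep} contain notation and preliminaries.
Convergence, tightness and existence are treated in Sections
\ref{Sconv}--\ref{Sexist}, where Theorems \ref{Tmain}, \ref{Ttight} and
\ref{Texist} are proved. Theorem \ref{TRNP} is proved in Section \ref{SRNP};
one direction rests on a theorem of Bourgain \cite{Bourgain}. Sections
\ref{SLp} and \ref{SCK} deal with $L^p$ and $C(K)$. We have not been able to
decide whether the approximation property is needed in Theorem
\ref{Ttight}; see Remark \ref{RAP}.

\section{Notations}\label{Snot}

Throughout, $B\ne\{0\}$ is real and separable, and random variables are
Borel measurable. A random variable is \emph{simple} if it takes finitely
many values. Moments are Bochner integrals.

The projective tensor norm is denoted by $\norm\cdot_\pi$. The dual of
$B\ptp k$ is the space of bounded $k$-linear forms on $B$. Hence weak
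convergence of all projective moments of $X_n$ to those of $X$ means that
$\E P(X_n)\to\E P(X)$ for every polynomial $P$. A tensor is \emph{symmetric}
if it belongs to the closed linear span of $\{x\tp k:x\in B\}$.

For $v_1,\dots,v_N\in B$ and $\sigma_i=\pm1$ we have the standard estimate
\begin{equation}\label{diag}
 \Bigl\|\sum_{i=1}^N\sigma_iv_i\tp k\Bigr\|_\pi
 \le\max_{\pm}\Bigl\|\sum_{i=1}^N\pm v_i\Bigr\|^k .
\end{equation}
Indeed, let $r_{li}$, $l<k$, be independent uniform signs, and put
$r_{ki}:=\sigma_i\prod_{l<k}r_{li}$. The tensor on the left is then the
expectation of $\bigotimes_{l=1}^k\sum_ir_{li}v_i$.

We use \emph{Nussbaum's theorem} \cite{Nussbaum} in the following form. Let
$L$ be a linear functional on $\bbR[t_1,\dots,t_n]$ with $L(1)=1$ and
$L(f^2)\ge0$ for all $f$. If $\sum_kL(t_i^{2k})^{-1/2k}=\infty$ for each
$i$, then $L$ is integration against a unique probability measure on
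$\bbR^n$.

\section{Separating polynomials}\label{Ssep}

We refer to \cite{HJ} for the theory of separating polynomials. The two
facts that we need are well known, and we include short proofs.

\begin{lemma}\label{Lhom}
Suppose that $B$ has a separating polynomial. Then, for some even $d\ge2$,
there are a $d$-homogeneous polynomial $P$ and a constant $C$ with
\begin{equation}\label{hom}
 \norm x^d\le P(x)\le C\norm x^d,\qquad x\in B.
\end{equation}
Moreover, $B$ is reflexive.
\end{lemma}

\begin{proof}
Let $P_1+\dots+P_n$ be separating, where $P_k$ is $k$-homogeneous, and put
$d:=2\,n!$. Then $\sum_kP_k^{d/k}$ is $d$-homogeneous and has a positive
infimum on the unit sphere. A multiple of it satisfies \eqref{hom}.

Write $P(x)=\alpha(x,\dots,x)$ with $\alpha$ symmetric. If $B$ is not
reflexive, then by James \cite{James} there are $x_j$ and $x_i^*$ in the
unit balls of $B$ and $B^*$ such that $x_i^*(x_j)=\frac12$ for $i\le j$ and
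$x_i^*(x_j)=0$ for $i>j$. Let $\eps>0$. By Ramsey's theorem we may pass to a
subsequence and assume that $|\alpha(x_{j_1},\dots,x_{j_d})-c|\le\eps$ for
some $c$ and all distinct $j_1,\dots,j_d$. Put
$z:=n^{-1}\sum_{j=1}^{2n}\sigma_jx_j$, where $\sigma_j=-1$ for $j\le n$ and
$\sigma_j=1$ for $j>n$. Then $x_{n+1}^*(z)=\frac12$. Since
$\sum_j\sigma_j=0$,
\[
 2^{-d}\le P(z)=n^{-d}\sum_{j_1,\dots,j_d}\sigma_{j_1}\dotsm\sigma_{j_d}
 \bigl(\alpha(x_{j_1},\dots,x_{j_d})-c\bigr)\le2^d\eps+O(1/n).
\]
This is impossible for small $\eps$ and large $n$.
\end{proof}

The connection with moments comes from duality.

\begin{lemma}\label{LHB}
Let $F\subseteq B$ be non-empty, let $I$ be a finite set of positive
integers, and let $u_k\in B\ptp k$ for $k\in I$. Suppose that
\begin{equation}\label{hb}
 \sum_{k\in I}\ip{\alpha_k,u_k}\ge\inf_{x\in F}\sum_{k\in I}\alpha_k(x,\dots,x)
\end{equation}
for all bounded $k$-linear forms $\alpha_k$. Then for every $\eps>0$ there
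is a simple $F$-valued $Y$ with $\norm{\E Y\ptp k-u_k}_\pi\le\eps$ for all
$k\in I$.
\end{lemma}

\begin{proof}
By \eqref{hb}, no continuous linear functional on
$\bigoplus_{k\in I}B\ptp k$ strictly separates $(u_k)$ from the set
$\{(x\tp k)_{k\in I}:x\in F\}$. So $(u_k)$ lies in the closed convex hull of
this set. The points of the convex hull are the vectors
$(\E Y\ptp k)_{k\in I}$ with $Y$ simple and $F$-valued.
\end{proof}

\begin{lemma}\label{Lsmall}
Suppose that $B$ has no separating polynomial. For every $n$ and $\eps>0$
there is a simple symmetric random variable $Y$ with $\norm Y=1$ and
$\norm{\E Y\ptp k}_\pi\le\eps$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Every polynomial that vanishes at $0$ has infimum at most $0$ on the unit
sphere. Hence Lemma \ref{LHB} applies with $F$ the unit sphere and $u_k=0$.
Multiplication by an independent uniform sign makes $Y$ symmetric. It keeps
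the even moments and makes the odd ones zero.
\end{proof}

\section{Convergence}\label{Sconv}

The proof for Hilbert spaces in \cite{JK} applies the real method of moments
to the variables $\norm{X_n-y}^2$. For uniformly bounded variables one can
argue similarly with $P(X_n-y)$, or use Le Cam's theorem on algebras of
functions that generate the topology \cite{LeCam}. In general, however,
$P(X-y)$ is not determined by its moments. We instead approximate the
identity by a non-linear map of finite rank, and use $P$ only to measure the
error. The density argument in the next lemma is classical; compare de Jeu
\cite{deJeu}.

\begin{lemma}\label{Ldense}
Suppose that $X$ has all moments and satisfies the weak Carleman condition.
Let $d\ge2$ be even and $\eps>0$. Then there is a map
$\varphi(x)=\sum_{j=1}^Nf_j(x)b_j$, with $f_j$ of finite type and
$b_j\in B$, such that $\E\norm{X-\varphi(X)}^d<\eps$.
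\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of $X$. The identity map is a limit of simple
functions in $L^d(\mu;B)$. So it is enough to show that the polynomials of
finite type are dense in $L^d(\mu)$.

Let $g\in L^{d/(d-1)}(\mu)$ annihilate them. Fix $x^*\in B^*$ and put
\[
 h(t):=\int e^{itx^*(x)}g(x)\,d\mu(x),\qquad
 a_k:=\norm{x^*(X)}_{L^{dk}}.
\]
The function $h$ is smooth, and it vanishes at $0$ together with all its
derivatives. By H\"older's inequality, $|h^{(k)}|\le\norm g\,a_k^k$ on
$\bbR$. Since $L^p$ norms increase with $p$, the sequence $a_k$ is
increasing, and \eqref{carleman} gives $\sum_k1/a_k=\infty$. By the
Denjoy--Carleman theorem, $h=0$. Thus the signed measure $g\,d\mu$ has
vanishing characteristic functional, and $g=0$.
\end{proof}

We state the positive result for an operator $T$, since this gives
information in every Banach space.

\begin{theorem}\label{Top}
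Let $T:B\to B_1$ be a bounded linear operator such that
$\norm{Tx}^d\le P(x)$ for some even $d\ge2$ and some $d$-homogeneous
polynomial $P$ on $B$. If $X$ and $X_n$ satisfy the assumptions in Theorem
\ref{Tmain}\textup{(ii)}, then $TX_n\dto TX$.
\end{theorem}

\begin{proof}
Let $C$ be such that $P(x)\le C\norm x^d$, and take $\varphi$ from Lemma
\ref{Ldense}. The function $x\mapsto P(x-\varphi(x))$ is a polynomial.
Therefore
\begin{equation}\label{err}
 \limsup_{n\to\infty}\E\norm{TX_n-T\varphi(X_n)}^d
 \le\E P\bigl(X-\varphi(X)\bigr)\le C\eps .
\end{equation}
Also $\E\norm{TX-T\varphi(X)}^d\le C\eps$.

By the real method of moments, $x^*(X_n)\dto x^*(X)$ for every $x^*$. By the
Cram\'er--Wold device, this holds jointly for finitely many functionals.
Since $\varphi$ is a continuous function of finitely many functionals,
$\varphi(X_n)\dto\varphi(X)$. Hence, if $h:B_1\to\bbR$ is bounded and
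$1$-Lipschitz, \eqref{err} gives
\[
 \limsup_{n\to\infty}\bigl|\E h(TX_n)-\E h(TX)\bigr|\le2(C\eps)^{1/d}.
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}, except for \textup{(iv)}]
(i)$\implies$(ii): Apply Lemma \ref{Lhom}, and Theorem \ref{Top} with $T$
the identity.

(ii)$\implies$(iii): Take $X=0$.

It remains to show that the last statement of the theorem holds when (i)
fails; its case $X=0$ gives (iii)$\implies$(i). By Lemma \ref{Lsmall},
choose $Y_n$ independent of $X$ with $\norm{Y_n}=1$ and
$\norm{\E Y_n\ptp j}_\pi\le n^{-n-1}$ for $1\le j\le n$. Put
$X_n:=X+nY_n$. Then $\norm{X_n}\ge n-\norm X\to\infty$. The difference
$\E X_n\ptp k-\E X\ptp k$ is a sum of $2^k-1$ terms. Up to a permutation of
the factors, each term equals
\[
 n^j\,\E X\ptp{(k-j)}\otimes\E Y_n\ptp j\qquad\text{with }1\le j\le k,
\]
and so has norm $O(1/n)$.
\end{proof}

\section{Tightness}\label{Stight}

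A separable reflexive space with the approximation property has the metric
approximation property, by a theorem of Grothendieck
\cite[Theorem 1.e.15]{LT}. Hence, by Lemma \ref{Lhom}, if $B$ has the
approximation property and a separating polynomial, there are finite rank
operators $S_j$ on $B$ with
\begin{equation}\label{map}
 \norm{S_j}\le1\qquad\text{and}\qquad S_jx\to x,\quad x\in B.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Ttight}]
(i)$\implies$(ii): Write $P(x)=\alpha(x,\dots,x)$. Let $W$ be the weak
closure of $\{\E X_a\ptp d\}$, and let $\eps>0$. Define
\[
 \psi_j(u):=\ip{\alpha,(I-S_j)\tp du},\qquad u\in B\ptp d.
\]
These functionals are uniformly bounded, and tend to $0$ on elementary
tensors by \eqref{map}. Thus $\psi_j(u)\to0$ for every $u$, and the weakly
open sets $\{\psi_j<\eps\}$ cover $W$. By compactness, those with $j\le N$
cover $W$ for some $N$. Let $E$ be the span of the ranges of
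$S_1,\dots,S_N$. For every $a$,
\[
 \E\dist(X_a,E)^d\le\min_{j\le N}\E P(X_a-S_jX_a)
 =\min_{j\le N}\psi_j\bigl(\E X_a\ptp d\bigr)<\eps .
\]
Furthermore,
$\sup_a\E\norm{X_a}^d\le\sup_{u\in W}\ip{\alpha,u}<\infty$.

Given $\eta>0$, we can therefore find $r$ and finite-dimensional subspaces
$E_1,E_2,\dots$ such that $\P(\norm{X_a}>r)\le\eta$ and
$\P(\dist(X_a,E_i)>1/i)\le2^{-i}\eta$ for all $a$ and $i$. The set
\[
 \{x:\norm x\le r\text{ and }\dist(x,E_i)\le1/i\text{ for all }i\}
\]
is closed and totally bounded. It contains each $X_a$ with probability at
least $1-2\eta$.

(ii)$\implies$(iii): Norm compact sets are weakly compact.

(iii)$\implies$(i): If (i) fails, every $d$-homogeneous polynomial has
infimum at most $0$ on the unit sphere. Lemma \ref{LHB} with $I=\{d\}$ gives
$Y_n$ with $\norm{Y_n}=1$ and $\E Y_n\ptp d\to0$. Then $x^*(Y_n)\pto0$ for
every $x^*$. Any limit in distribution of a subsequence would be $0$ a.s.\
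and also have norm $1$. So $(Y_n)$ is not tight.
\end{proof}

We obtain the full analogue of the Fr\'echet--Shohat theorem, in which no
limit variable is given in advance.

\begin{corollary}\label{CFS}
Suppose that $B$ has the approximation property and a separating polynomial.
Let $X_n$ have all moments, with $\E X_n\ptp k\to m_k$ weakly for every $k$.
Then $(X_n)$ is tight. Every limit in distribution $X$ of a subsequence has
all moments, and $\E X\ptp k=m_k$ for every $k$.
\end{corollary}

\begin{proof}
Tightness follows from Lemma \ref{Lhom} and Theorem \ref{Ttight}. With $P$
as in \eqref{hom},
\begin{equation}\label{mombound}
 \sup_n\E\norm{X_n}^{dj}\le\sup_n\E P(X_n)^j<\infty,\qquad j\ge1.
\end{equation}
Hence $X$ has all moments, and $Q(X_n)$ is uniformly integrable for every
polynomial $Q$. Thus $\E Q(X)=L_m(Q)$ for every $Q$.
\end{proof}

In particular, in such a space the weak Carleman condition in Theorem
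\ref{Tmain}(ii) may be replaced by the necessary condition that the
projective moments of $X$ determine its distribution.

\section{Existence}\label{Sexist}

We begin with the counterexample.

\begin{theorem}\label{Tslow}
Suppose that $B$ has no separating polynomial, and let $1\le r_k\to\infty$.
Then there is a projective sequence $m$ such that
\begin{enumerate}
\item $L_m(P)\ge0$ for every polynomial $P\ge0$;
\item $\norm{m_k}_\pi\le r_k^k$ for every $k\ge1$;
\item no $B$-valued $X$ satisfies $\E x^*(X)^k=L_m((x^*)^k)$ for all $k$ and
all $x^*\in B^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $r_k\le k$. For $n\ge1$, choose $K_n\ge1$ such that
$r_k\ge n+1$ for all $k>K_n$. By Lemma \ref{Lsmall}, there are independent
symmetric $Y_n$ with $\norm{Y_n}=1$ and
$\norm{\E Y_n\ptp j}_\pi\le2^{-nj}$ for $1\le j\le K_n$. Put
$Z_N:=Y_1+\dots+Y_N$.

Fix $k$. Let $a_n:=1$ if $K_n<k$, and $a_n:=2^{-n}$ otherwise. The first
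case occurs only for $n\le r_k-1$, so $\sum_na_n\le r_k$. Moreover,
$\norm{\E Y_n\ptp j}_\pi\le a_n^j$ for all $n$ and $j\le k$. By
independence,
\[
 \norm{\E(Y_{n_1}\otimes\dotsm\otimes Y_{n_k})}_\pi\le a_{n_1}\dotsm a_{n_k}
\]
for all $n_1,\dots,n_k$. Summing, we see that $m_k:=\lim_N\E Z_N\ptp k$
exists in norm and satisfies (ii). Since $L_m(P)=\lim_N\E P(Z_N)$, (i) holds
too.

Suppose that $X$ has the moments in (iii). By (ii) and $r_k\le k$, each
$x^*(X)$ satisfies \eqref{carleman}. Thus $x^*(Z_N)\dto x^*(X)$ for every
$x^*$. The It\^o--Nisio theorem \cite{IN} says that a series of independent
symmetric random variables in $B$ converges a.s.\ if the characteristic
functionals of its partial sums converge pointwise to that of a $B$-valued
random variable. So $\sum_nY_n$ converges a.s., which contradicts
$\norm{Y_n}=1$.
\end{proof}

For the positive results, let $F\subseteq B$, and let $m$ be a projective
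sequence with $L_m(P)\ge0$ whenever $P\ge0$ on $F$. Then $F\neq\emptyset$,
since $L_m(-1)<0$, and $L_m(P)\ge\inf_FP$ for every $P$. Applying Lemma
\ref{LHB} with $I=\{1,\dots,n\}$ and $\eps=1/n$, we obtain simple
$F$-valued $X_n$ with
\begin{equation}\label{approx}
 \E X_n\ptp k\to m_k\quad\text{in norm, for every }k.
\end{equation}

\begin{proof}[End of the proof of Theorem \ref{Tmain}]
(iv)$\implies$(i): By Theorem \ref{Tslow}.

(i)$\implies$(iv): Take $X_n$ as in \eqref{approx}, with $F=B$. The bound
\eqref{mombound} holds, since it uses only \eqref{hom} and the convergence
of the moments. As $B$ is separable and reflexive, there is a dense sequence
$(x_j^*)$ in $B^*$. Define $J:B\to\bbR^{\bbN}$ by $Jx:=(x_j^*(x))_j$. This
map is injective and takes closed balls to compact sets. Hence $J(B)$ is a
Borel set, and $J^{-1}$ is Borel measurable on it.

By \eqref{mombound}, $(JX_n)$ is tight. Let $\nu$ be a limit distribution
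along a subsequence, and let $C_r$ be the image under $J$ of the ball of
radius $r$ about $0$. For each $p<\infty$,
\[
 1-\nu(C_r)\le\sup_n\P(\norm{X_n}>r)=O(r^{-p}).
\]
Thus $\nu$ is the distribution of $JX$ for a $B$-valued $X$ having all
moments. By uniform integrability, $\E x_j^*(X)^k=L_m((x_j^*)^k)$ for all
$j$ and $k$. This extends to all $x^*\in B^*$ by continuity, and
polarization gives $\E X\itp k=\iota m_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texist}]
Theorem \ref{Tslow}, with $r_k=k$, shows that each of (ii) and (iii) implies
(i).

(i)$\implies$(ii): Apply Corollary \ref{CFS} to the variables in
\eqref{approx}. Since $F$ is closed, the limit lies in $F$ a.s.

(i)$\implies$(iii): Take $S_j$ as in \eqref{map}. The functional
$f\mapsto L_m(f\circ S_j)$, defined on the polynomials on the
finite-dimensional space $S_j(B)$, satisfies the assumptions of Nussbaum's
theorem. So there is an $S_j(B)$-valued $X_j$ with
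$\E X_j\ptp k=S_j\tp km_k$ for every $k$. By \eqref{map},
$S_j\tp km_k\to m_k$ in norm as $j\to\infty$. Corollary \ref{CFS} completes
the proof.
\end{proof}

\begin{remark}\label{RAP}
The approximation property is used only to obtain \eqref{map}. We do not
know whether the implications (i)$\implies$(ii) in Theorems \ref{Ttight} and
\ref{Texist} hold without it. Condition (iii) of Theorem \ref{Texist} does
imply that $\iota$ is injective on symmetric tensors. Indeed, if
$u\in B\ptp k$ is symmetric and $\iota u=0$, take $m_k:=u$ and $m_j:=0$ for
the other $j\ge1$. This sequence satisfies the assumptions in (iii), and a
random variable with these moments must vanish, so $u=0$.
\end{remark}

\section{Bounded random variables}\label{SRNP}

An operator $T:L^1(\P)\to B$ is \emph{representable} if $Tf=\E(fX)$ for some
bounded $B$-valued random variable $X$; then $\norm X\le\norm T$ a.s. The
space $B$ has the Radon--Nikod\'ym property if and only if all bounded
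operators $L^1(\P)\to B$ are representable, for all $\P$
\cite[Section III.1]{DU}. A \emph{Dunford--Pettis operator} is one that maps
weakly compact sets to norm compact sets.

\begin{theorem}[Bourgain \cite{Bourgain}]\label{TB}
If every Dunford--Pettis operator $L^1[0,1]\to B$ is representable, then $B$
has the Radon--Nikod\'ym property.
\end{theorem}

It is known that a sequence as in Theorem \ref{TRNP}(ii) is represented by a
measure on the unit ball of $B^{**}$ with the weak$^*$ topology; compare
\cite{GIKM}. The question is whether there is a representing measure on $B$.

\begin{proof}[Proof of Theorem \ref{TRNP}]
(i)$\implies$(ii): Nussbaum's theorem applies to
$f\mapsto L_m(f(x_1^*,\dots,x_n^*))$ for any $x_1^*,\dots,x_n^*\in B^*$. The
resulting distributions are consistent, by uniqueness. Hence there is a
process $(\xi(x^*))_{x^*\in B^*}$ with
\begin{equation}\label{xi}
 \E\bigl(\xi(x_1^*)\dotsm\xi(x_k^*)\bigr)
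 =\ip{x_1^*\otimes\dotsm\otimes x_k^*,m_k}.
\end{equation}
We use the $\sigma$-field generated by this process. By \eqref{xi} with
$k=2$, the map $\xi:B^*\to L^2(\P)$ is linear. Since
$\E\xi(x^*)^{2k}\le\norm{x^*}^{2k}$ for all $k$, we have
$|\xi(x^*)|\le\norm{x^*}$ a.s. Thus
\[
 \ip{Tf,x^*}:=\E\bigl(f\,\xi(x^*)\bigr)
\]
defines an operator $T:L^1(\P)\to B^{**}$ of norm at most $1$.

If $f=\xi(x_1^*)\dotsm\xi(x_k^*)$ with $k\ge0$, then
$Tf=(x_1^*\otimes\dotsm\otimes x_k^*\otimes I)m_{k+1}\in B$. These products
span a dense subspace of $L^1(\P)$, because the variables $\xi(x^*)$ are
bounded and generate the $\sigma$-field. Hence $T$ maps into $B$, and by (i)
it is represented by some $X$ with $\norm X\le1$. Then $x^*(X)=\xi(x^*)$
a.s.\ for each $x^*$, and \eqref{xi} gives $\E X\itp k=m_k$.

(ii)$\implies$(i): Let $T:L^1[0,1]\to B$ be a Dunford--Pettis operator with
$\norm T\le1$, and put $\xi:=T^*:B^*\to L^\infty[0,1]$. The unit ball of
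$L^2$ is weakly compact in $L^1$. So $T$ is compact on $L^2$, and $\xi$ is
compact as an operator into $L^2$.

Regard $[0,1]$ as a probability space. Let $M_n$ take the value
$2^nT\mathbf 1_D$ on each dyadic interval $D$ of length $2^{-n}$. Then
$\norm{M_n}\le1$, and $x^*(M_n)$ is the conditional expectation of
$\xi(x^*)$ given these intervals. By compactness,
\[
 \sup_{\norm{x^*}\le1}\norm{x^*(M_n)-\xi(x^*)}_{L^2}\to0 .
\]
Since all these variables are bounded by $1$, it follows that
$\E M_n\itp k$ converges in $B\itp k$ to a tensor $m_k$ satisfying
\eqref{xi}. The sequence $m$ satisfies the assumptions in (ii), so it is the
sequence of moments of a bounded $X$. The processes $(x^*(X))$ and
$(\xi(x^*))$ consist of bounded variables with the same mixed moments.
Hence they have the same distribution.

Let $Jx:=(x_j^*(x))_j\in\bbR^{\bbN}$, where $(x_j^*)$ separates the points
of $B$. By the Lusin--Souslin theorem, $J$ is a Borel isomorphism onto a
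Borel set. So $X':=J^{-1}\bigl((\xi(x_j^*))_j\bigr)$ is defined a.e.\ on
$[0,1]$. For each $x^*$, the pair $(X',\xi(x^*))$ has the distribution of
$(X,x^*(X))$, and thus $\xi(x^*)=x^*(X')$ a.e. Consequently $X'$ represents
$T$, and Theorem \ref{TB} gives (i).
\end{proof}

\section{$L^p$}\label{SLp}

Kurzweil \cite{Kurzweil} showed that $\ell^p$ has a separating polynomial
only if $p$ is an even integer. The following example recovers this through
Theorem \ref{Tmain}. It also shows that the method of moments fails already
for vectors with independent coordinates.

\begin{example}\label{Elp}
Let $1\le p<\infty$. Let $\xi_1,\dots,\xi_{n^2}$ be independent, equal to
each of $1$ and $-1$ with probability $1/(2n)$, and otherwise $0$. With
$(e_i)$ the standard basis of $\ell^p$, put
\[
 X_n:=n^{-1/p}\sum_{i=1}^{n^2}\xi_ie_i .
\]
Then $n\norm{X_n}^p$ is binomial with mean $n$, so $\norm{X_n}\pto1$.

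Let $c_j$ be the cumulant of order $j$ of $\xi_1$. Then $c_j=0$ for odd $j$,
and $c_j=O(1/n)$ for even $j$. By the formula expressing mixed moments in
cumulants, $\E X_n\ptp k$ is a sum over the partitions of $\{1,\dots,k\}$.
Each term is a tensor product, in which a block of size $j$ contributes the
factor
\[
 \kappa_j:=c_jn^{-j/p}\sum_{i=1}^{n^2}e_i\tp j .
\]
The last sum has projective norm at most $n^2$ by the triangle inequality,
and at most $n^{2j/p}$ by \eqref{diag}. Hence
\[
 \norm{\kappa_j}_\pi=O\bigl(n^{-|1-j/p|}\bigr)\quad\text{for even }j,
 \qquad\kappa_j=0\quad\text{for odd }j.
\]
Unless $p$ is an even integer, it follows that $\E X_n\ptp k\to0$ for every
$k\ge1$.
\end{example}

\begin{proof}[Proof of Corollary \ref{CLp}]
If $p$ is even, then $\norm x^p$ is a polynomial for the usual norm in each
of the spaces. For $\mathcal S_p$ it is
$\operatorname{Tr}\bigl((x^*x)^{p/2}\bigr)$, where $x^*$ denotes the
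adjoint. Conversely, each of the spaces contains a copy of $\ell^p$. If $p$
is not even, Example \ref{Elp} therefore shows that Theorem \ref{Tmain}(iii)
fails.
\end{proof}

\begin{remark}
For other $p$, Theorem \ref{Top} still gives convergence in a weaker norm.
Under the assumptions in Theorem \ref{Tmain}(ii), if $B=L^p[0,1]$, then
$X_n\dto X$ in $L^q[0,1]$ for every even $q$ with $2\le q\le p$. If
$B=\ell^p$, then $X_n\dto X$ in $\ell^q$ for every even $q\ge p$.
\end{remark}

\begin{remark}
Deville \cite{Deville} proved that every infinite-dimensional Banach space
with a separating polynomial contains a copy of $\ell^p$ for some even $p$.
The restriction of a separating polynomial to a subspace is separating.
Hence the method of moments fails in $B$ as soon as one closed subspace of
infinite dimension contains none of $\ell^2,\ell^4,\dots$. This applies to
every space containing $c_0$, for example $C[0,1]$.
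\end{remark}

\section{$C(K)$}\label{SCK}

Let $K$ be a compact metric space. Then $C(K)\itp k=C(K^k)$, so \eqref{unif}
says that the injective moments converge in norm. Using continuous
partitions of unity $(g_{js})_s$ subordinate to finer and finer covers, we
obtain operators
\begin{equation}\label{pu}
 S_jf:=\sum_{s=1}^{N_j}f(t_{js})g_{js}
\end{equation}
on $C(K)$ that satisfy \eqref{map}.

The main step is the following lemma. It is related to the bounds on the
fractional block sensitivity of polynomials on the discrete cube in
\cite{KT,AB}. We give a direct proof, and make no attempt to optimize the
exponent.

\begin{lemma}\label{Lsparse}
Let $\alpha$ be a $k$-linear form on $C(K)$ with $\norm\alpha\le1$. Let $R$
be a $C(K)$-valued random variable with $\norm R\le1$ and
$\sup_t\E|R(t)|\le\delta$. Then
\[
 \E|\alpha(R,\dots,R)|\le C_k\delta^{\gamma_k},\qquad\gamma_k:=2^{1-k},
\]
where $C_k$ depends only on $k$.
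\end{lemma}

\begin{proof}
The operator \eqref{pu} factors through $\ell^\infty_{N_j}$, by evaluation
followed by a contraction. Hence the result for finite $K$ gives the bound
for $S_jR$, and then for $R$ by Fatou's lemma. So let $K$ be finite, and let
$\omega_k(\delta)$ be the supremum of $\E|\alpha(R,\dots,R)|$ over all
admissible $\alpha$ and $R$. Then $\omega_1(\delta)\le\delta$ and
$\omega_k(\delta)\le\min(1,|K|\delta)$.

We use induction on $k$. Let $k\ge2$ and $0<\delta\le\frac14$, and put
$N:=\lfloor\delta^{-1/2}\rfloor$. Take independent copies $R_1,\dots,R_N$ of
$R$ and define, pointwise on $K$,
\[
 v_i:=R_i\prod_{l\ne i}(1-|R_l|).
\]
For each $t$, the sum $\sum_i|v_i(t)|$ is the probability that exactly one
of $N$ independent events with probabilities $|R_i(t)|$ occurs. So it is at
most $1$, and \eqref{diag} gives $\sum_i|\alpha(v_i,\dots,v_i)|\le1$. By
symmetry,
\[
 \E|\alpha(v_1,\dots,v_1)|\le1/N\le2\delta^{1/2}.
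\]

Put $Z:=R_1-v_1$. Then $\norm Z\le1$ and $|Z|\le|R_1|\sum_{l\ge2}|R_l|$.
Hence
\[
 \E\bigl(|Z(t)|\bigm|R_1\bigr)\le N\delta\le\delta^{1/2},\qquad
 \E|Z(t)|\le N\delta^2\le\delta/2 .
\]
Expand $\alpha(v_1,\dots,v_1)=\alpha(R_1-Z,\dots,R_1-Z)$. Conditionally on
$R_1$, a term with $j$ arguments $Z$, where $1\le j<k$, is a $j$-linear form
of norm at most $1$ evaluated at $(Z,\dots,Z)$. For the term with $j=k$ we
use the unconditional bound. By the induction hypothesis, this gives
\[
 \omega_k(\delta)\le2\delta^{1/2}
 +\sum_{j=1}^{k-1}\binom kj\omega_j(\delta^{1/2})+\omega_k(\delta/2)
 \le C_k'\delta^{\gamma_k}+\omega_k(\delta/2).
\]
Iterate this inequality. Since $\omega_k(2^{-i}\delta)\to0$ as $i\to\infty$,
we get $\omega_k(\delta)\le C_k'\delta^{\gamma_k}/(1-2^{-\gamma_k})$. For
$\delta>\frac14$ use $\omega_k\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TCK}]
Convergence of the projective moments implies \eqref{unif}, since $\iota$ is
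continuous.

Conversely, assume \eqref{unif} for every $k$. Then the moments of each
$x^*(X_n)$ converge to those of $x^*(X)$. As in the proof of Theorem
\ref{Top}, $AX_n\dto AX$ for every finite rank operator $A$. All powers of
$\norm{X_n}$ are uniformly integrable. Fix $k$, and let $C$ denote constants
that depend only on $k$ and $\sup_n\E\norm{X_n}^{k+1}$. For given $i$ and
$j$, write $X_n=U_n+V_n+R_n$, where
\[
 U_n:=S_iX_n,\qquad V_n:=(S_j-S_i)X_n,\qquad R_n:=(I-S_j)X_n .
\]
The moment $\E R_n\itp2=(I-S_j)\tp2\E X_n\itp2$ converges in $C(K^2)$.
Therefore
\begin{equation}\label{delta}
 \limsup_{n\to\infty}\sup_t\E|R_n(t)|
 \le\delta_j:=\bigl(\E\norm{X-S_jX}^2\bigr)^{1/2},
\end{equation}
and $\delta_j\to0$ as $j\to\infty$.

Expand $\E X_n\ptp k-\E U_n\ptp k$ into $3^k-1$ terms. By H\"older's
inequality, the terms containing a factor $V_n$ have total norm at most
$C(\E\norm{V_n}^k)^{1/k}$. As $n\to\infty$, this tends to
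$C(\E\norm{S_jX-S_iX}^k)^{1/k}$.

Each remaining term has $l\ge1$ factors $R_n$ and $k-l$ factors $U_n$. By
\eqref{pu}, it is a sum of at most $N_i^k$ tensors. Up to a permutation of
the factors, each of these has the form
\[
 g_{is_1}\otimes\dotsm\otimes g_{is_{k-l}}\otimes\E\bigl(\eta_nR_n\tp l\bigr),
 \qquad|\eta_n|\le\norm{X_n}^{k-l}.
\]
Let $M\ge1$, and apply Lemma \ref{Lsparse} to
$R_n\mathbf 1\{\norm{X_n}\le M\}/(2M)$. For every $l$-linear form $\alpha$
of norm at most $1$,
\[
 \E|\eta_n\alpha(R_n,\dots,R_n)|
 \le CM^k\Bigl(\sup_t\E|R_n(t)|\Bigr)^{\gamma_l}
 +2^k\E\bigl(\norm{X_n}^k\mathbf 1\{\norm{X_n}>M\}\bigr).
\]
Taking the supremum over $\alpha$ and using \eqref{delta}, we find
\[
 \limsup_{n\to\infty}\bigl\|\E\bigl(\eta_nR_n\tp l\bigr)\bigr\|_\pi
 \le CM^k\delta_j^{\gamma_l}+C/M .
\]

Keep $i$ fixed, and let first $j\to\infty$ and then $M\to\infty$. The two
estimates give
\[
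 \limsup_{n\to\infty}\bigl\|\E X_n\ptp k-\E(S_iX_n)\ptp k\bigr\|_\pi
 \le C\bigl(\E\norm{X-S_iX}^k\bigr)^{1/k}.
\]
Since $S_i$ has finite rank, $\E(S_iX_n)\ptp k\to\E(S_iX)\ptp k$ as
$n\to\infty$. Finally, let $i\to\infty$. By dominated convergence, the
right-hand side tends to $0$ and $\E(S_iX)\ptp k\to\E X\ptp k$.
\end{proof}

\begin{remark}
Theorem \ref{TCK} has no analogue in Hilbert space. There, normalized
Gaussian vectors of growing dimension have injective moments tending to $0$,
while their projective second moments have norm $1$
\cite[Example 18.2]{JK}.
\end{remark}

\end{document}
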